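\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\hf}{\tfrac12}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\title{Cancellation of Roots and Positive Traces\\
on Quantized Kleinian Singularities of Type A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
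\maketitle

\begin{abstract}
Positive twisted traces on quantized Kleinian singularities of type $A_{n-1}$ were classified in [Etingof P., Klyuev D., Rains E., Stryker D., \emph{SIGMA} \textbf{17} (2021), 029]. We give a short proof of this classification which treats all values of the quantization parameter $P$ at once. A positive trace is a measure on the imaginary axis. We remove finitely many of its atoms and show, by averaging one exponential integral, that every root $\alpha$ of $P$ with $|\Re\alpha|\ge\frac12$ can then be cancelled from the trace identity. The remaining identity is solved by one contour shift.
\end{abstract}

\section{Introduction}

Unitary short star-products first appeared in the work of Beem, Peelaers and Rastelli~\cite{BPR} on superconformal field theories in three dimensions. By a correspondence suggested by Kontsevich and developed by Etingof and Stryker~\cite{ES}, they are described by \emph{positive traces}. These are twisted traces $T$ on a quantized algebra $\A$ such that $T(a\rho(a))>0$ for all $a\ne0$, where $\rho$ is a given antilinear automorphism.

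For a Kleinian singularity of type A the algebra $\A$ depends on a polynomial $P$, and its positive traces were classified by Etingof, Klyuev, Rains and Stryker \cite[Theorem~4.20]{EKRS}. The answer is that a positive trace is the integral against an explicit weight function, built from the roots of $P$ in the strip $|\Re x|<\frac12$, plus point masses coming from the roots on the boundary of the strip. The proof in~\cite{EKRS} begins by describing all twisted traces in three stages: for roots in the open strip, in the closed strip, and anywhere. This description involves weights with poles on the contour, derivatives of point masses, and functionals supported off the contour. Each of the three is then shown to contradict positivity by its own polynomial approximation argument.

Later Klyuev took the generating function of a trace as the starting point, first for $q$-Weyl algebras~\cite{K1} and then for all abelian Coulomb branches~\cite{K2}, of which our algebras are the rank one case. In~\cite{K2} the generating function is shown to be meromorphic, and is turned into a sum of integrals by a division procedure and the Fourier transform. For a positive trace it is bounded, which leaves a sum of integrals whose weights may still have poles. One then excludes the poles, proves that each summand is a trace, and proves that each summand is positive.

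Our aim is to prove the full theorem of~\cite{EKRS} in such a way that none of these unwanted terms ever appears. The idea is to simplify the equation satisfied by a positive trace before solving it. Such a trace is a measure by Hamburger's theorem. After finitely many atoms are removed, this measure satisfies the trace identity for the polynomial obtained from $P$ by discarding all roots outside the open strip. This follows from Lemma~\ref{cancel}, whose proof is a single application of dominated convergence. It applies equally to roots on the boundary and beyond it, to multiple roots, and to roots differing by integers. It takes the place of Sections~3.4, 3.5, 4.3 and~4.4 of~\cite{EKRS}, and, in rank one, of the decomposition in~\cite{K2} and the analysis of its summands.

\begin{Remark}
The contribution of this paper is Lemma~\ref{cancel} and the route to the theorem through it. Lemma~\ref{reduce} and Propositions~\ref{inner} and~\ref{signs} are adapted from \cite[Propositions~2.3, 3.1, 4.4, 4.5 and Lemma~4.3]{EKRS}. The description of the generating function behind Lemma~\ref{ode} is found in the work of Friedman and Webster~\cite{FW} and in~\cite{K2}, and the plan of using positivity without first listing all traces is Klyuev's. The average in Lemma~\ref{cancel} is the classical one that recovers an atom of a measure from its Fourier transform (see \cite[Chapter~VI]{Ka}). All these steps are proved below. Besides elementary analysis, we use only the standard basis of $\A$, Hamburger's theorem, and the injectivity of the Fourier transform on finite measures.
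\end{Remark}

Section~\ref{sec2} translates the problem into one about functionals on $\C[x]$. In Section~\ref{sec3} we study traces given by measures and prove the cancellation lemma. In Section~\ref{sec4} we obtain the classification, and then recover from it the uniqueness statement for $n\le4$ and the exact formulas of~\cite{EKRS} for $n=3,4$.

\section{Quantizations, traces and generating functions}\label{sec2}

\subsection{Quantizations and conjugations}

We keep the conventions of~\cite{EKRS}. For $R\in\C[x]$ put $R^*(x)=\overline R(-x)$, so that $RR^*=|R|^2$ on $\ii\R$. Fix a monic polynomial $P$ of degree $n\ge1$ with $P^*=(-1)^nP$. This condition, which is needed for a conjugation to exist, says that the multiset of roots of $P$ is stable under $\alpha\mapsto-\overline\alpha$. The algebra $\A=\A_P$ has generators $u,v,z$ and relations
\[
[z,u]=-u,\qquad [z,v]=v,\qquad vu=P(z-\hf),\qquad uv=P(z+\hf).
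\]
It is the direct sum of the eigenspaces $\A_k$, $k\in\Z$, of $\operatorname{ad}z$. For $k\ge0$, the spaces $\A_k$ and $\A_{-k}$ are free $\C[z]$-modules on $v^k$ and $u^k$ respectively~\cite{B}.

Fix also $c\in[0,1)$ and $\varepsilon=\pm1$, and set $t=\e^{2\pi\ii c}$ and $\lambda=\varepsilon\,\ii^{-n}\e^{-\pi\ii c}$. Note that $\lambda^2t=(-1)^n$. The conjugation $\rho=\rho_\varepsilon$ is the antilinear automorphism with
\[
\rho(v)=\lambda u,\qquad \rho(u)=(-1)^n\lambda^{-1}v,\qquad \rho(z)=-z.
\]
Its square is the automorphism $g_t$ that acts on $\A_k$ by $t^k$.

A linear functional $T$ on $\A$ is a \emph{$g_t$-twisted trace} if $T(ab)=T(bg_t(a))$ for all $a,b$. It is a \emph{positive trace} if in addition $T(a\rho(a))>0$ for all $a\ne0$. In that case the sesquilinear form $T(a\rho(b))$ is real on the diagonal, hence Hermitian, so the equivariance $T(\rho(a))=\overline{T(a)}$ holds automatically.

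\subsection{Reduction to functionals on polynomials}

Define the operator
\[
(\Delta S)(x)=S(x-\hf)-tS(x+\hf).
\]
Let $T$ be a linear functional on $\C[x]$ and $B$ any monic polynomial. We call $T$ a \emph{trace for $B$} if $T(\Delta(BS))=0$ for all $S\in\C[x]$. We write $T>0$ if $T(RR^*)>0$ for all $R\ne0$. Finally, we put
\[
T'(R)=\lambda\,T\big((PR)(x-\hf)\big).
\]

\begin{Lemma}\label{reduce}
Restriction to $\A_0=\C[z]$ identifies $g_t$-twisted traces on $\A$ with traces for $P$. The positive traces correspond to those $T$ for which $T>0$ and $T'>0$.
\end{Lemma}

\begin{proof}
The identity $T(ab)=T(bg_t(a))$ holds for all $a$ once it holds for the generators. For $a=z$ it says that $T$ vanishes on $\A_k$ for $k\ne0$. Given this, only the pairs $(a,b)=(v,\,uS(z-\hf))$ and $(u,\,vS(z+\hf))$ remain, and each of them gives the condition $T(\Delta(PS))=0$.

Now let $q(a)=T(a\rho(a))$. The relations give
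\[
q(R(z))=T(RR^*),\qquad q\big(R(z-\hf)v\big)=T'(RR^*),
\]
so the two inequalities say that $q$ is positive definite on $\A_0$ and on $\A_1$. Suppose this is so. From $T(bu)=tT(ub)$ and $\rho(uv)=\lambda^2t\,vu$ we get
\[
q(vav)=\lambda^2\,T\big(vavu\rho(a)u\big)=\lambda^2t\,T\big(uva\,vu\,\rho(a)\big)=q(uva).
\]
For $k\ge0$ we have $\A_{k+2}=v\A_kv$, and $a\mapsto uva$ is an injective map of $\A_k$ to itself. By induction, $q$ is positive definite on every $\A_k$ with $k\ge0$. The same holds on $\A_{-k}=\rho(\A_k)$, because $q(\rho(a))=T(\rho(a)g_t(a))=q(a)$. Lastly, $q(\sum a_k)=\sum q(a_k)$ for $a_k\in\A_k$.
\end{proof}

\subsection{The exponential generating function}

For a functional $T$ on $\C[x]$, consider the formal series
\[
f_T(s)=T(\e^{sx})=\sum_{k\ge0}T(x^k)\frac{s^k}{k!}.
\]
Let $V_d$ be the space of polynomials of degree less than $d$, required to vanish at $0$ if $t=1$. In particular, $V_0=0$.

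\begin{Lemma}\label{ode}
Let $B$ be monic of degree $d$. The space of traces for $B$ has dimension at most $\dim V_d$, and for each such trace the series $f_T$ converges near $0$.
\end{Lemma}

\begin{proof}
The series $E(s)=T(\Delta\e^{sx})=(\e^{-s/2}-t\e^{s/2})f_T(s)$ determines $T$ and satisfies
\begin{equation}\label{eq:ode}
B(\partial_s)E=T\big(\Delta(B\e^{sx})\big)=0.
\end{equation}
A formal solution of this equation is determined by its first $d$ coefficients, and so is the Taylor series of the entire solution with the same initial data. Moreover, $E(0)=0$ if $t=1$. Thus $T\mapsto E\bmod s^d$ is an injection into $V_d$, and $f_T=E/(\e^{-s/2}-t\e^{s/2})$ is holomorphic at $0$.
\end{proof}

\section{Traces given by measures}\label{sec3}

\subsection{Admissible measures}

Call a complex Borel measure $\mu$ on $\ii\R$ \emph{admissible} if $\int\e^{\eta|x|}\,\dd|\mu|<\infty$ for some $\eta>0$. Then for any polynomial $R$ the integral $\int R(x)\e^{sx}\,\dd\mu$ is holomorphic for $|\Im s|<\eta$, and may be differentiated under the integral sign. We say that $\mu$ \emph{represents} $T$ if $T(R)=\int R\,\dd\mu$ for all $R\in\C[x]$.

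Hamburger's theorem \cite[Chapter~2]{A}, after the substitution $x=\ii y$, states that every functional $T>0$ is represented by a nonnegative measure on $\ii\R$ with finite moments of all orders. We need two standard complements to it.

\begin{Lemma}\label{moments}
\leavevmode
\begin{enumerate}
\item[$1.$] A functional $T$ is represented by at most one admissible measure. If there is one, then $f_T$ converges near $0$.
\item[$2.$] If $T>0$ and $f_T$ converges near $0$, then $T$ is represented by a nonnegative admissible measure.
\end{enumerate}
In particular, an admissible measure representing a functional $T>0$ is nonnegative.
\end{Lemma}

\begin{proof}
1. The Fourier transform $\int\e^{sx}\,\dd\mu$ is holomorphic in a strip around $\R$, with Taylor series $f_T$ at $0$. So $T$ determines the Fourier transform, which determines $\mu$.

2. Take $\mu\ge0$ from Hamburger's theorem. For small $\eta>0$, monotone convergence gives
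\[
\int\cosh(\eta|x|)\,\dd\mu=\sum_{k\ge0}|T(x^{2k})|\frac{\eta^{2k}}{(2k)!}<\infty.\qedhere
\]
\end{proof}

We may therefore identify an admissible measure with the functional it represents.

\subsection{Roots with $|\Re\alpha|<\frac12$}

Number the roots $\alpha_1,\dots,\alpha_n$ of $P$, with multiplicities, so that $|\Re\alpha_j|<\frac12$ exactly when $j\le\ell$. Throughout, $X$ stands for $\e^{2\pi\ii x}$. For $G\in V_\ell$ put
\[
P_*(x)=\prod_{j\le\ell}(x-\alpha_j),\qquad
\bP(X)=\prod_{j\le\ell}\big(X+\e^{2\pi\ii\alpha_j}\big),\qquad
w_G(x)=\e^{2\pi\ii cx}\,\frac{G(X)}{\bP(X)}.
\]
Then $w_G(x+1)=tw_G(x)$. The poles of $w_G$ lie in the sets $\alpha_j+\frac12+\Z$, $j\le\ell$, which do not meet $\ii\R$. As $X\to\infty$ we have $w_G=O(|X|^{c-1})$. As $X\to0$ we have $w_G=O(|X|^c)$ if $c>0$, and $w_G=O(|X|)$ if $c=0$. Hence $w_G$ decays exponentially as $\Im x\to\pm\infty$, uniformly in $\Re x$. So
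\[
T_G=w_G(x)\,|\dd x|
\]
is an admissible measure on $\ii\R$, where $|\dd x|$ is arc length.

\begin{Proposition}\label{inner}
The map $G\mapsto T_G$ is an isomorphism from $V_\ell$ onto the space of traces for $P_*$. The functional $T_G'$ is the admissible measure $\lambda P(x)w_G(x+\hf)\,|\dd x|$.
\end{Proposition}

\begin{proof}
For $j\le\ell$, the only zero of $\e^{2\pi\ii\alpha_j}-X$ in the strip $|\Re x|\le\frac12$ is a simple one at $x=\alpha_j$. Hence $P_*(x)w_G(x+\hf)$ is holomorphic on this closed strip. By Cauchy's theorem, its integrals against $S\in\C[x]$ over the three lines $\Re x=-\frac12,\,0,\,\frac12$ agree. In other words,
\[
T_G\big((P_*S)(x-\hf)\big)=\int_{\ii\R}S(x)P_*(x)w_G(x+\hf)\,|\dd x|=t\,T_G\big((P_*S)(x+\hf)\big).
\]
Equality of the outer terms means that $T_G$ is a trace for $P_*$. The first equality, with $S=RP/P_*$, gives the formula for $T_G'$. The map $G\mapsto T_G$ is injective by Lemma~\ref{moments}(1), and hence surjective by Lemma~\ref{ode}.
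\end{proof}

\subsection{Roots with $|\Re\alpha|\ge\frac12$}

All the other roots are handled by the following lemma.

\begin{Lemma}[cancellation of a root]\label{cancel}
Let $B$ be a monic polynomial and let $|\Re\alpha|\ge\frac12$. Suppose that an admissible measure $\nu$ is a trace for $(x-\alpha)B$, and that neither of the points $\alpha\pm\frac12$ is an atom of $\nu$. Then $\nu$ is a trace for $B$.
\end{Lemma}

\begin{proof}
The function
\[
h(s)=\int_{\ii\R}\Big(B(x-\hf)\,\e^{s(x-\frac12-\alpha)}-tB(x+\hf)\,\e^{s(x+\frac12-\alpha)}\Big)\,\dd\nu(x)
\]
is holomorphic in a strip around $\R$, and
\[
h^{(k)}(0)=\int_{\ii\R}\Delta\big((x-\alpha)^kB\big)\,\dd\nu .
\]
We must show that these numbers vanish for all $k\ge0$. For $k\ge1$ this is the hypothesis. So $h$ is a constant, and we have to prove that the constant is zero.

Let $\Re\alpha\ge\frac12$. Both exponents $\zeta=x\pm\frac12-\alpha$ satisfy $\Re\zeta\le0$ on $\ii\R$, and both are nonzero $|\nu|$-almost everywhere. For such $\zeta$ the average
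\[
\frac1N\int_0^N\e^{s\zeta}\,\dd s=\frac{\e^{N\zeta}-1}{N\zeta}
\]
has modulus at most $1$ and tends to $0$ as $N\to+\infty$. The functions $B(x\pm\hf)$ are $|\nu|$-integrable, so Fubini's theorem and dominated convergence give
\[
h(0)=\frac1N\int_0^Nh(s)\,\dd s\longrightarrow0.
\]
If $\Re\alpha\le-\frac12$, then $\Re\zeta\ge0$, and we let $N\to-\infty$ instead.
\end{proof}

The atoms that can obstruct the cancellation of a root of $P$ lie in the finite set
\[
Z=\{\xi\in\ii\R: P(\xi-\hf)=0\}=\{\xi\in\ii\R: P(\xi+\hf)=0\}.
\]
The two descriptions agree by the symmetry $\alpha\mapsto-\overline\alpha$ of the roots. The cardinality $r$ of $Z$ is the number of distinct roots of $P$ with real part $-\frac12$. Directly from the definitions,
\begin{equation}\label{eq:atoms}
\text{for $\xi\in Z$, the point mass $\delta_\xi$ is a trace for $P$, and $(\delta_\xi)'=0$.}
\end{equation}
Here, as everywhere, the prime is the operation $T\mapsto T'$ of Section~\ref{sec2}.

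\section{The cone of positive traces}\label{sec4}

\subsection{Signs of the weight functions}

\begin{Proposition}\label{signs}
The measure $T_G$ is nonnegative if and only if $G\ge0$ on $(0,\infty)$. The measure $T_G'$ is nonnegative if and only if $\varepsilon G\ge0$ on $(-\infty,0)$.
\end{Proposition}

\begin{proof}
Write $x=\ii y$ and $\alpha_j=\ii a_j$, so that $X=\e^{-2\pi y}$ runs over $(0,\infty)$. The two measures have the continuous densities
\[
G(X)\cdot X^c\prod_{j\le\ell}\frac1{\e^{-2\pi a_j}+\e^{-2\pi y}},
\qquad
\varepsilon G(-X)\cdot X^c\prod_{j\le\ell}\frac{y-a_j}{\e^{-2\pi a_j}-\e^{-2\pi y}}\,\prod_{j>\ell}(y-a_j).
\]
All three products are positive for real $y$. Indeed, the factors with $a_j\notin\R$ are finite and nonzero, and occur in complex conjugate pairs. A real $a_j$ has $j\le\ell$, and its factors are positive because $\e^{-2\pi y}$ is positive with negative derivative.
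\end{proof}

\subsection{The classification}

We can now prove the main theorem of~\cite{EKRS}, with an explicit isomorphism.

\begin{Theorem}\label{main}
Let $\ell$ be the number of roots of $P$ in the strip $|\Re x|<\frac12$, counted with multiplicities, and let $r=|Z|$ be the number of distinct roots on the line $\Re x=-\frac12$. Let $\mathcal C_+^1$ be the cone of nonzero polynomials $G$ such that
\begin{enumerate}
\item[$(1)$] $\deg G<\ell$, and $G(0)=0$ if $t=1$;
\item[$(2)$] $G\ge0$ on $(0,\infty)$, and $\varepsilon G\ge0$ on $(-\infty,0)$.
\end{enumerate}
Then the formula
\begin{equation}\label{eq:main}
T(R(z))=\int_{\ii\R}R(x)w_G(x)\,|\dd x|+\sum_{\xi\in Z}m_\xi R(\xi)
\end{equation}
defines an isomorphism $(G,(m_\xi))\mapsto T$ from $\mathcal C_+^1\times\R_{\ge0}^r$ onto the cone $\mathcal C_+$ of positive traces on $\A_P$ with respect to $\rho_\varepsilon$.
\end{Theorem}

\begin{proof}
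Let $G\in\mathcal C_+^1$ and $m_\xi\ge0$. Since $P_*$ divides $P$, Proposition~\ref{inner} and~\eqref{eq:atoms} show that $T=T_G+\sum m_\xi\delta_\xi$ is a trace for $P$, with $T'=T_G'$. By Proposition~\ref{signs} the densities of $T_G$ and $T_G'$ are nonnegative, and they have finitely many zeros because $G\ne0$. Thus $T>0$ and $T'>0$, so $T\in\mathcal C_+$ by Lemma~\ref{reduce}. The map~\eqref{eq:main} is linear. It is injective by Lemma~\ref{moments}(1), since a measure determines its atoms and its density.

Conversely, let $T\in\mathcal C_+$. By Lemmas~\ref{reduce}, \ref{ode} and~\ref{moments}(2), $T$ is a nonnegative admissible measure. Let $m_\xi\ge0$ be its mass at $\xi\in Z$, and put
\[
\nu=T-\sum_{\xi\in Z}m_\xi\delta_\xi .
\]
This is a nonnegative admissible measure with no atoms in $Z$, and it is a trace for $P$ by~\eqref{eq:atoms}. If $\alpha$ is a root of $P$, then each of the points $\alpha\pm\frac12$ lies either in $Z$ or off $\ii\R$, so it is not an atom of $\nu$. We may therefore cancel $\alpha_{\ell+1},\dots,\alpha_n$ one after another by Lemma~\ref{cancel}, and conclude that $\nu$ is a trace for $P_*$. By Proposition~\ref{inner}, $\nu=T_G$ for some $G\in V_\ell$, so the measure $T_G$ is nonnegative. Also $T_G'=T'>0$, so $G\ne0$, and the measure $T_G'$ is nonnegative by Lemma~\ref{moments}. Proposition~\ref{signs} now gives $G\in\mathcal C_+^1$.
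\end{proof}

\subsection{Dimensions and examples}

The results of this subsection are also due to~\cite{EKRS}; we indicate how they follow. Put $k=1$ if $\varepsilon=-1$. If $\varepsilon=1$, put $k=0$ for $t\ne1$ and $k=2$ for $t=1$. Then $\mathcal C_+^1$ consists of the polynomials $X^kU(X)$, where $U\ne0$ is nonnegative on $\R$ and $\deg U\le\ell-k-1$. Since $U$ has even degree, we obtain the following.

\begin{Corollary}
Positive traces exist if and only if $\ell>k$. In that case $\mathcal C_+$ has dimension $r+2\lfloor(\ell-k-1)/2\rfloor$ modulo scaling.
\end{Corollary}

For $n=1,2,3,4$ the conjugation of~\cite{BPR} has $t=(-1)^n$ and $\varepsilon=1,-1,-1,1$ respectively, so $k=\lfloor n/2\rfloor\ge n-2$. As $n-\ell$ is even, a positive trace exists exactly when $\ell=n$. It is then unique up to scaling, as conjectured in~\cite{BPR}, and its weight is proportional to $\prod_j1/\cos\pi(x-\alpha_j)$. This weight is $O(\e^{-\pi n|x|})$ on $\ii\R$, so $f_T$ is holomorphic for $|\Im s|<\pi n$. Together with~\eqref{eq:ode}, this determines the moments of $T$ without any integration.

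\begin{Example}
Take $P=x(x^2+\beta^2)$ with $\beta^2>-\frac14$, $\beta\ne0$. The function $E=2\cosh(s/2)f_T$ is an even solution of $P(\partial_s)E=0$ that vanishes at $s=\pi\ii$. Hence
\[
f_T(s)=\mathrm{const}\cdot\frac{\cosh\pi\beta-\cos\beta s}{\cosh(s/2)},
\qquad
-\frac{T(z^2)}{T(1)}=\frac14-\frac{\beta^2}{\cosh\pi\beta-1}.
\]
With $\kappa=-\beta^2-\frac14$, this is the function $\alpha(\kappa)$ of~\cite{BPR,EKRS}.
\end{Example}

\begin{Example}
Take $P=(x^2+\beta^2)(x^2+\gamma^2)$, where $\beta^2,\gamma^2>-\frac14$ are distinct and nonzero. Now $E=-2\sinh(s/2)f_T$ is an odd solution that vanishes at $s=2\pi\ii$. Hence
\begin{gather*}
f_T(s)=\mathrm{const}\cdot\frac{\sinh(2\pi\gamma)\sin\beta s-\sinh(2\pi\beta)\sin\gamma s}{\sinh(s/2)},\\
-\frac{T(z^2)}{T(1)}=\frac1{12}+\frac13\cdot\frac{\beta^3\sinh2\pi\gamma-\gamma^3\sinh2\pi\beta}{\beta\sinh2\pi\gamma-\gamma\sinh2\pi\beta}.
\end{gather*}
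In both examples, the case of multiple roots follows by continuity.
\end{Example}

\end{document}
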